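\documentclass[reqno,centertags,11pt]{amsart}
\usepackage{amssymb,amsmath,amsfonts}
\usepackage[margin=2.6cm]{geometry}
\usepackage{enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\DeclareMathOperator{\divg}{div}
\DeclareMathOperator{\curl}{curl}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\mh}{\mathrm{h}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\allowdisplaybreaks
\numberwithin{equation}{section}

\begin{document}

\title[Navier-Stokes flows in a thin torus]{Navier-Stokes flows in a thin torus: the critical size of the data}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove global regularity for the three dimensional Navier-Stokes system in a periodic domain of thickness $\eps$ under the scaling critical condition $\|\nabla u_0\|_{L_2}\leq c\,\eps^{-1/2}$. This removes the logarithmic loss from the theorem of Kukavica and Ziane on the Raugel-Sell problem. The force may have size $\eps^{-\lambda}$ in $L_2$ for any $\lambda<5/6$, and for any $\lambda<3/2$ if its averaged vertical component has size $\eps^{-1/2}$. Critical conditions in $L_p$-type spaces are obtained as well. The proof treats the flow as a perturbation of a large two dimensional one, whose third component is controlled along Lagrangian trajectories.
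\end{abstract}

\maketitle

\section{Introduction}

Plane Navier-Stokes flows are regular whatever the size of the data, while in three dimensions global regularity is known only under additional conditions. Thin domains lie between the two situations, and there one can ask how fast the data may grow as the thickness tends to zero. We study this question in the torus $Q_\eps=(\R/\Z)^2\times(\R/\eps\Z)$, $0<\eps\leq1$, for the system
\begin{equation}\label{NS}
\textrm{(NS)}\;\begin{cases}
\partial_t u+u\cdot\nabla u-\Delta u+\nabla\pi=f, &\quad\textrm{in }Q_\eps\times\R^+,\\
\divg u=0, &\quad\textrm{in }Q_\eps\times\R^+,\\
u|_{t=0}=u_0, &\quad\textrm{on }Q_\eps.
\end{cases}
\end{equation}
Throughout, $u_0\in H^1(Q_\eps)$ is divergence free, $f\in L_\infty(\R^+;L_2(Q_\eps))$, and both have zero spatial mean. A solution is called strong on $[0,T]$ if it belongs to $C([0,T];H^1)\cap L_2(0,T;H^2)$.

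Let $M$ be the average in $x_3$, and let $N=\mathrm{Id}-M$. We write
\begin{equation*}
u=\bar u+w,\qquad \bar u=Mu=(v,\theta),\qquad w=Nu,
\end{equation*}
where $v$ is the horizontal and $\theta$ the vertical part of $\bar u$. The subscript $\mh$ denotes horizontal components. The average solves a three-component two dimensional system,
\begin{equation}\label{2D}
\begin{cases}
\partial_t v+v\cdot\nabla v-\Delta v+\nabla M\pi=Mf_\mh-M(w\cdot\nabla w_\mh),\qquad \divg v=0,\\
\partial_t\theta+v\cdot\nabla\theta-\Delta\theta=Mf_3-M(w\cdot\nabla w_3),
\end{cases}
\end{equation}
and the perturbation solves
\begin{equation}\label{pert}
\partial_t w+\bar u\cdot\nabla w+w\cdot\nabla\bar u+N(w\cdot\nabla w)-\Delta w+\nabla N\pi=Nf,\qquad \divg w=0.
\end{equation}

The problem goes back to Raugel and Sell \cite{RS}. Its natural target is the condition $\|\nabla u_0\|_{L_2}\leq c\,\eps^{-1/2}$, which is invariant under the scaling of the equations. This size has been reached for boundary conditions that force $u_3$ to vanish on the top and the bottom of the domain, see \cite{TZ,IRS}. In the periodic case $\theta$ obeys no Poincar\'e inequality at the scale $\eps$, and its gradient is stretched by $v$. The results of \cite{RS} for this case were improved in \cite{MTZ,If,MS,KZ1}. Iftimie and Raugel \cite{IR} reached the size $\eps^{-1/2}$ under the extra assumption $\|Mu_{0,3}\|_{L_2}\leq C\eps^{1/2}$. For general data, the best $H^1$ condition known to us is that of Kukavica and Ziane \cite{KZ2},
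\begin{equation}\label{KZ}
\|\nabla u_0\|_{L_2(Q_\eps)}\leq c\,\eps^{-1/2}|\log\eps|^{-3/2}.
\end{equation}
Other classes of large data are given in \cite{KRZ}. The general stability theorems for two dimensional flows \cite{G,If,CG,Mu,MXZ} do not cover this range, since they require $w$ to be at least exponentially small in terms of $\bar u$.

Our first result reaches the critical size. We set $\Lambda=(-\Delta)^{1/2}$.

\begin{theorem}\label{thm:H1}
Let $\frac12\leq\mu\leq\lambda<\frac32$ and $\lambda+2\mu<\frac52$. There exist $c,C,\kappa>0$, depending only on $\lambda$ and $\mu$, such that if $0<\eps\leq1$ and
\begin{equation}\label{t1}
\eps^{1/2}\|\nabla Mu_0\|_{L_2}+\|\Lambda^{1/2}Nu_0\|_{L_2}+\eps^{\lambda}\|f\|_{L_\infty(\R^+;L_2)}+\eps^{\mu}\|Mf_3\|_{L_\infty(\R^+;L_2)}\leq c,
\end{equation}
with all norms taken over $Q_\eps$, then (NS) has a unique global strong solution. It satisfies $\sup_{t\geq0}\|\nabla u(t)\|_{L_2}<\infty$ and
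\begin{equation}\label{t2}
\eps^{5/4}\|\nabla Nu(t)\|_{L_4}\leq C\big(e^{-\kappa t/\eps^2}+\eps^{3/2-\lambda}\big),\qquad t\geq2\eps^2.
\end{equation}
\end{theorem}

Since $\|\Lambda^{1/2}Nu_0\|_{L_2}\leq\eps^{1/2}\|\nabla u_0\|_{L_2}$, the choice $\mu=\lambda$ gives global regularity whenever
\begin{equation}\label{t3}
\|\nabla u_0\|_{L_2}\leq c\,\eps^{-1/2},\qquad \|f\|_{L_\infty(\R^+;L_2)}\leq c\,\eps^{-\lambda},\qquad \lambda<\tfrac56,
\end{equation}
with a smaller $c=c(\lambda)$. The choice $\mu=\frac12$ allows every $\lambda<\frac32$. The exponents $\frac12$ for $\nabla u_0$ and $\frac32$ for $f$ are the scaling exponents. Indeed, a forced flow of arbitrary size supported in the unit cube can be rescaled to fit into $Q_\eps$, and its data then have sizes $K\eps^{-1/2}$ and $K\eps^{-3/2}$, with $K$ independent of $\eps$. Admitting such data for all $K$ would mean proving regularity for large three dimensional flows.

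Our second result gives critical conditions with other exponents of integrability.

\begin{theorem}\label{thm:Lp}
Let $f=0$. For each $p$ in the ranges below there exists $c_p>0$, independent of $\eps\in(0,1]$, such that any one of the following conditions implies that the strong solution to (NS) is global:
\begin{enumerate}[(a)]
\item $3<p<\infty$ and $\displaystyle\sup_{0<t\leq\eps^2}t^{\frac12-\frac3{2p}}\|e^{t\Delta}u_0\|_{L_p}\leq c_p$;
\item $2<p<1+\sqrt2$ and $\eps^{2-3/p}\|\nabla u_0\|_{L_p}\leq c_p$;
\item $4\leq p<\infty$ and $\eps^{2-3/p}\|\nabla u_0\|_{L_p}+\eps\|Mu_{0,3}\|_{L_\infty}\leq c_p$.
\end{enumerate}
\end{theorem}

Condition (a) holds in particular if $\|u_0\|_{L_p}\leq c_p\,\eps^{3/p-1}$. It is the condition under which Kato's method \cite{Ka} produces a solution up to time $\eps^2$, and the theorem says that this solution never breaks down. Condition (c) allows horizontal velocities of order $\eps^{-2+2/p}$ on the whole torus.

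As an application of Theorem \ref{thm:H1}, we obtain eventual regularity for initial data of any size.

\begin{proposition}\label{prop:event}
There exists an absolute constant $c>0$ such that, if $\|f\|_{L_\infty(\R^+;L_2)}\leq c\,\eps^{-1/2}$, then every Leray-Hopf solution to (NS) with zero mean, satisfying the energy inequality from almost every initial time, is strong after a finite time.
\end{proposition}

The plan of the proofs comes from the work of Mucha, Xue and Zheng \cite{MXZ} on the stability of three-component plane flows. They bound the gradient of the third component by combining the maximum principle with the decay of $\nabla v$, use such bounds to control the three dimensional perturbation, and handle a transported quantity without regularity in Lagrangian coordinates. In our setting the maximum principle is not sufficient: $H^1$ does not embed into $L_\infty$ in the plane, and using $\sup|\theta|$ costs a power of $|\log\eps|$.

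We replace the supremum by a local oscillation. Take $\eps$ as the unit of length. If $\nabla v$ is bounded in $L_p$, then two particles driven by the same Brownian motion separate by at most $t^{p/2}$ in time $t$. Thus only the oscillation of $\theta_0$ over distances $t^{p/2}$ matters at time $t$, and for $H^1$ data it grows more slowly than any power of $t$. Meanwhile the vorticity of $v$ decays like a power of $t$, so that diffusion smooths $\theta$ over a length that grows like a power of $t$. The second effect wins. Hence $\nabla\bar u$ stays small compared with the spectral gap in $x_3$, and $w$ is damped. The other tools are classical: Nash's estimates \cite{Na}, Bernstein's method for gradient bounds, and the stochastic representation of transported quantities (see \cite{CI}).

In physical terms, the layer remains regular if the Reynolds number built on its thickness is initially small in one of the above senses. The Reynolds number built on its width may be of order $1/\eps$ or larger. We do not reach the endpoints $\lambda=\frac32$ and $p=\infty$, and we do not claim that the numbers $\frac56$ and $1+\sqrt2$ are optimal.

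Section \ref{sec:prel} contains the linear estimates. Theorem \ref{thm:H1} is proved in Section \ref{sec:thm1}, and Theorem \ref{thm:Lp} and Proposition \ref{prop:event} in Section \ref{sec:thm2}. The Appendix contains the proofs of two short time estimates.

\section{Preliminaries}\label{sec:prel}

We replace $u$ and $f$ by $\eps u(\eps^2t,\eps x)$ and $\eps^3f(\eps^2t,\eps x)$, keeping the same letters. The domain becomes
\begin{equation*}
Q=\Sigma\times(\R/\Z),\qquad \Sigma=(\R/L\Z)^2,\qquad L=1/\eps\geq1.
\end{equation*}
We write $\|\cdot\|_m$ for the norm of $L_m(Q)$. For functions independent of $x_3$ it equals the norm of $L_m(\Sigma)$. The notation $A\lesssim B$ means $A\leq CB$, where $C$ depends only on the exponents involved. In particular, $C$ never depends on $L$ or on time.

The Calder\'on-Zygmund theorem and the transference of multipliers to tori \cite[Chapter VII]{SW} give
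\begin{equation}\label{CZ}
\|\nabla z\|_m\lesssim\|\curl z\|_m\qquad\textrm{if }\divg z=0,\quad 1<m<\infty.
\end{equation}
If $Mw=0$ and $s>3$, the Poincar\'e inequality in $x_3$ and the Sobolev inequality on unit cubes give
\begin{equation}\label{quad}
\|w\|_s+\|w\|_\infty\lesssim\|\nabla w\|_s,\qquad
\|w\otimes w\|_m+\big\||w||\nabla w|\big\|_m\lesssim\|\nabla w\|_s^2\quad\textrm{for }\tfrac s2\leq m\leq s.
\end{equation}
Functions on $\Sigma$ are identified with periodic functions on $\R^2$, and Morrey's inequality reads
\begin{equation}\label{Mor}
|g(x)-g(y)|\lesssim|x-y|^{1-2/m}\|\nabla g\|_m,\qquad 2<m<\infty.
\end{equation}
We also use $\|g\|_{L_s+L_\infty}\lesssim\|g\|_r$ for $r\geq s$.

We recall the classical local theory (see \cite{CF}). The system (NS) has a unique maximal strong solution, on an interval $[0,T_*)$, and $\|\nabla u(t)\|_2\to\infty$ as $t\to T_*$ if $T_*<\infty$. It is smooth if the data are smooth. It coincides on $[0,T_*)$ with every Leray-Hopf solution having the same data.

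\subsection{Linear estimates}

Let $b$ be a smooth divergence free field on $\Sigma$ or on $Q$, and let $S(t,\tau)$ be the solution operator of $\partial_t+b\cdot\nabla-\Delta$, acting componentwise on vectors. It preserves positivity and the mean, and it is a contraction in every $L_m$. The constants below do not depend on $b$.

\begin{lemma}\label{lem:Nash}
Let $1\leq m\leq r\leq\infty$ and $\sigma=t-\tau>0$.
\begin{enumerate}[(1)]
\item On $\Sigma$ we have $\|S(t,\tau)g\|_r\lesssim\sigma^{\frac1r-\frac1m}\|g\|_m$ for $\sigma\leq L^2$. If $g$ has zero mean, then for all $\sigma>0$ and an absolute constant $\kappa_0>0$,
\begin{equation*}
\|S(t,\tau)g\|_r\lesssim\sigma^{\frac1r-\frac1m}e^{-\kappa_0\sigma/L^2}\|g\|_m.
\end{equation*}
\item On $Q$ we have $\|S(t,\tau)g\|_r\lesssim\sigma^{\frac32(\frac1r-\frac1m)}\|g\|_m$ for $\sigma\leq2$. If $b$ is independent of $x_3$, $Mg=0$ and $2\leq r<\infty$, then for all $\sigma>0$ and some $\kappa=\kappa(r)>0$,
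\begin{equation*}
\|S(t,\tau)g\|_r\lesssim\sigma^{\frac32(\frac1r-\frac1m)}e^{-4\kappa\sigma}\|g\|_m.
\end{equation*}
\end{enumerate}
\end{lemma}

\begin{proof}[Proof of Lemma \ref{lem:Nash}]
In (1) we may assume $L=1$ by scaling. On a $d$-dimensional torus whose periods are at least $1$, Nash's inequality $\|g\|_2^{1+2/d}\lesssim\|g\|_1^{2/d}\|g\|_{H^1}$ holds with a uniform constant. The drift does not appear in the energy identity. Hence Nash's argument \cite{Na} gives $\|S\|_{L_1\to L_2}\lesssim\sigma^{-d/4}$ for $\sigma\leq2$. The adjoint is an operator of the same type, so $\|S\|_{L_1\to L_\infty}\lesssim\sigma^{-d/2}$. Interpolation with the contraction property yields the short time bounds in (1) and (2).

For $\sigma\geq2$ and $g$ of zero mean on $\Sigma$, we use these bounds on the first and last unit intervals and the exponential decay in $L_2$ in between. This proves (1).

If $b$ is independent of $x_3$, then $S$ commutes with $M$. A scalar solution $z$ with $Mz=0$ vanishes somewhere on each vertical circle. Therefore
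\begin{equation*}
\frac{\dd}{\dd t}\|z\|_r^r=-\frac{4(r-1)}r\big\|\nabla|z|^{r/2}\big\|_2^2\leq-\frac{4(r-1)}r\|z\|_r^r.
\end{equation*}
Together with the short time bound, this proves (2).
\end{proof}

Next we consider sources in divergence form. For $\kappa>0$ and $0\leq F\leq1$ we put
\begin{equation}\label{h}
h(t)=e^{-\kappa t}+F.
\end{equation}

\begin{lemma}\label{lem:div}
Let $2\leq m\leq r\leq\infty$, $m<\infty$, $\|\Phi(t)\|_m\leq h(t)$, and $Z(t)=\int_0^tS(t,\tau)\partial_i\Phi(\tau)\,\dd\tau$.
\begin{enumerate}[(1)]
\item On $\Sigma$, if $\nu:=\frac12+\frac1r-\frac1m>0$, then $\|Z(t)\|_r\lesssim(1+t)^{\frac1r-\frac1m}+FL^{2\nu}$.
\item On $Q$, if $r<\infty$ and $\frac1m-\frac1r<\frac13$, then $\|Z(t)\|_r\lesssim1$ for $t\leq2$. If moreover $b$ is independent of $x_3$, $M\Phi=0$ and $\kappa=\kappa(r)$, then $\|Z(t)\|_r\lesssim h(t)$ for all $t$.
\end{enumerate}
\end{lemma}

\begin{proof}[Proof of Lemma \ref{lem:div}]
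Let $z$ be a scalar solution of $(\partial_t+b\cdot\nabla-\Delta)z=\partial_i\Phi$. Testing with $|z|^{m-2}z$ and using Young's inequality, we get $\frac{\dd}{\dd t}\|z\|_m^2\lesssim\|\Phi\|_m^2$. Put $\sigma_j=2^{-j}t$ and $I_j=[t-2\sigma_j,t-\sigma_j]$ for $j\geq1$. Then
\begin{equation*}
Z(t)=\sum_{j\geq1}S(t,t-\sigma_j)Z_j,\qquad Z_j=\int_{I_j}S(t-\sigma_j,\tau)\partial_i\Phi\,\dd\tau,\qquad \|Z_j\|_m\lesssim\|h\|_{L_2(I_j)}.
\end{equation*}
Each $Z_j$ has zero mean, and $MZ_j=0$ under the additional assumptions of (2).

We apply Lemma \ref{lem:Nash} to each term. In (1), the constant part of $h$ contributes at most
\begin{equation*}
CF\sum_j\sigma_j^\nu e^{-\kappa_0\sigma_j/L^2}\lesssim FL^{2\nu}.
\end{equation*}
The exponential part contributes $Ct^{\frac1r-\frac1m}\min(1,t)^{1/2}$ for $j=1$, and $Ct^\nu e^{-\kappa t/2}$ for all $j\geq2$ together. Both quantities are bounded by $C(1+t)^{\frac1r-\frac1m}$.

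In (2), the exponent $\nu'=\frac12-\frac32(\frac1m-\frac1r)$ is positive, which gives the first claim. For the second one we use $h\leq e^{2\kappa\sigma_j}h(t)$ on $I_j$, and obtain $\|Z(t)\|_r\lesssim h(t)\sum_j\sigma_j^{\nu'}e^{-2\kappa\sigma_j}\lesssim h(t)$.
\end{proof}

The following gradient estimates involve $\nabla b$, but not the size of $b$.

\begin{lemma}\label{lem:grad}
Let $2<r<\infty$. There exists $\delta_0=\delta_0(r)>0$ with the following property. On $\Sigma$, assume that $0<\sigma=t-t_0\leq L^2$ and
\begin{equation}\label{window}
\sigma^{1-1/r}\sup_{t_0\leq\tau\leq t}\|\nabla b(\tau)\|_r\leq\delta_0.
\end{equation}
Then, for smooth $\varphi$, $\psi$ and $g$,
\begin{align}
\|\nabla S(t,t_0)(\varphi+\psi)\|_\infty&\lesssim\|\nabla\varphi\|_\infty+\sigma^{-1/2}\|\psi\|_\infty,\label{grad1}\\
\Big\|\nabla\int_{t_0}^tS(t,\tau)g\,\dd\tau\Big\|_r&\lesssim\sup_{t_0\leq t'\leq t}\Big\|\int_{t_0}^{t'}S(t',\tau)\nabla g\,\dd\tau\Big\|_r.\label{grad2}
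\end{align}
\end{lemma}

\begin{proof}[Proof of Lemma \ref{lem:grad}]
Put $D=\partial_t+b\cdot\nabla-\Delta$. If $Dz=0$, then $D(z^2)=-2|\nabla z|^2$ and $D|\nabla z|^2\leq2|\nabla b||\nabla z|^2$. Hence both $B=|\nabla z|^2$ and $B=z^2+(\tau-t_0)|\nabla z|^2$ satisfy $DB\leq2|\nabla b|B$. By the comparison principle and Lemma \ref{lem:Nash}(1), for $t_0\leq t'\leq t$,
\begin{equation*}
\|B(t')\|_\infty\leq\|B(t_0)\|_\infty+C\int_{t_0}^{t'}(t'-\tau)^{-1/r}\|\nabla b\|_r\|B\|_\infty\,\dd\tau
\leq\|B(t_0)\|_\infty+C\delta_0\sup_{[t_0,t]}\|B\|_\infty.
\end{equation*}
For small $\delta_0$ the last term is absorbed. The first choice of $B$ with $z(t_0)=\varphi$ and the second with $z(t_0)=\psi$ give \eqref{grad1}.

If $Dz=g$ and $z(t_0)=0$, then $D\partial_iz=\partial_ig-\partial_ib\cdot\nabla z$. By the $L_{r/2}$ to $L_r$ bound of Lemma \ref{lem:Nash}(1), the last term contributes at most $C\delta_0\sup_{[t_0,t]}\|\nabla z\|_r$ to $\|\nabla z(t')\|_r$. Absorbing it gives \eqref{grad2}.
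\end{proof}

\subsection{The Lagrangian coordinates}

The next lemma is our substitute for the maximum principle.

\begin{lemma}\label{lem:Lag}
Let $q>2$ and $0\leq a\leq1$. On $\Sigma$, assume that for all $x,y\in\R^2$ and $0\leq\tau\leq t$,
\begin{equation*}
|b(\tau,x)-b(\tau,y)|\leq(1+|x-y|)^{1-2/q},\qquad |g(x)-g(y)|\leq(1+|x-y|)^a.
\end{equation*}
Then
\begin{equation*}
|S(t,0)g(x)-S(t,0)g(y)|\lesssim\min\big\{(1+|x-y|+t^{q/2})^a,\,L^a\big\}.
\end{equation*}
\end{lemma}

\begin{proof}[Proof of Lemma \ref{lem:Lag}]
The bound by $L^a$ follows from the maximum principle, since the oscillation of $g$ is at most $(1+L)^a$. For the other bound, let $W$ be a planar Brownian motion, and define the backward trajectories by
\begin{equation*}
X(\tau,x)=x-\int_0^\tau b\big(t-\tau',X(\tau',x)\big)\,\dd\tau'+\sqrt2\,W(\tau),\qquad 0\leq\tau\leq t.
\end{equation*}
It\^o's formula gives $S(t,0)g(x)=\mathbb E\,g(X(t,x))$. We use the same $W$ for $x$ and $y$, so that the noise cancels in the difference. Then $d(\tau)=1+|X(\tau,x)-X(\tau,y)|$ satisfies $d'\leq d^{1-2/q}$ along every path. Hence $d(t)^{2/q}\leq d(0)^{2/q}+t$, and so $d(t)\lesssim1+|x-y|+t^{q/2}$. It remains to note that the difference to be estimated is at most $\mathbb E\,d(t)^a$.
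\end{proof}

\section{Proof of Theorem \ref{thm:H1}: global regularity for critical $H^1$ data}\label{sec:thm1}

\subsection{A priori estimates}

In this subsection $u$ is the maximal solution in $Q$ with smooth data $(u_0,f)$. The number $\delta>0$ is assumed to be small, depending only on the exponents. We begin with two short time estimates, proved in the Appendix.

\begin{lemma}\label{lem:entry}
If $\|\nabla Mu_0\|_2+\|\Lambda^{1/2}Nu_0\|_2+\sup_t\|f\|_2\leq\delta$, then $T_*>1$ and $\|\nabla u(t)\|_2\lesssim\|\nabla u_0\|_2+\delta$ on $[0,1]$. Moreover, $\|\nabla u(t_0)\|_2\lesssim\delta$ for some $t_0\in[0,1]$.
\end{lemma}

\begin{lemma}\label{lem:local}
Let $2\leq p<\infty$ and $s=\max(p,4)$. Assume that $\|\nabla u_0\|_p+\sup_t\|f\|_2\leq\delta$, and that $f=0$ if $p>4$. Then $T_*>2$ and
\begin{equation*}
\|\nabla u(t)\|_p+t^{\frac32(\frac1p-\frac1s)}\|\nabla u(t)\|_s\lesssim\delta,\qquad 0<t\leq2.
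\end{equation*}
\end{lemma}

The main estimate is stated so as to serve for both theorems. We write $\theta_0=Mu_{0,3}$.

\begin{proposition}\label{prop:main}
Let $s=\max(p,4)$ and $\|\nabla u_0\|_p+\|\nabla u_0\|_s\leq\delta$. Assume one of the following.
\begin{enumerate}[(A)]
\item $2<p<\infty$, $f=0$, and for some $0\leq a<p^{-2}$,
\begin{equation}\label{osc0}
|\theta_0(x)-\theta_0(y)|\leq\delta(1+|x-y|)^a,\qquad x,y\in\R^2.
\end{equation}
In this case we set $F=F_3=0$.
\item $p=2$, $\sup_t\|f\|_2\leq\delta F$ and $\sup_t\|Mf_3\|_2\leq\delta F_3$, where $F=L^{\lambda-3/2}$, $F_3=L^{\mu-3/2}$, and $\lambda,\mu$ are as in Theorem \ref{thm:H1}.
\end{enumerate}
Let $h$ be given by \eqref{h} with $\kappa=\kappa(s)$. Then $T_*=\infty$ and
\begin{equation}\label{main}
\|\nabla\bar u(t)\|_{L_s+L_\infty}\lesssim\delta,\qquad \|\nabla w(t)\|_s\lesssim\delta h(t),\qquad t\geq0.
\end{equation}
\end{proposition}

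We first fix the auxiliary exponents. In case (A) we set $q=p$ and choose a finite $r\geq s$ with
\begin{equation}\label{rA}
ap\leq\frac1p-\frac1r.
\end{equation}
In case (B) we have $\mu<\frac56$, and we choose a finite $r\geq4$ with
\begin{equation}\label{rB}
\frac4r\leq\frac32-\lambda,\qquad \frac2r\leq2-2\mu,\qquad \frac2r\leq\frac52-\lambda-2\mu.
\end{equation}
We then set $q=r$ and $a=r^{-2}$. In case (B), $\|\nabla\theta_0\|_m\leq\delta$ for all $m\in[2,4]$, so \eqref{Mor} shows that \eqref{osc0} holds with $C\delta$ in place of $\delta$. In both cases,
\begin{equation}\label{FL}
FL^{2/r}\leq1,\qquad \tfrac s2\leq p\leq s.
\end{equation}

In the next three lemmas we work under the hypotheses of Proposition \ref{prop:main}, on an interval $[0,T_1]\subset[0,T_*)$ on which
\begin{equation}\label{boot}
\|\nabla\bar u(t)\|_{L_s+L_\infty}\leq\delta^{1/2},\qquad \|\nabla w(t)\|_s\leq\delta^{1/2}h(t).
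\end{equation}
Since $h\leq2$, it follows from \eqref{quad} that
\begin{equation}\label{feed}
\|w\otimes w\|_m+\big\||w||\nabla w|\big\|_m\lesssim\delta h(t),\qquad \tfrac s2\leq m\leq s.
\end{equation}
Also, Lemma \ref{lem:local} with $s$ in place of $p$ gives
\begin{equation}\label{early}
\|\nabla u(t)\|_s\lesssim\delta,\qquad 0\leq t\leq2.
\end{equation}

\subsubsection{A priori estimates for the two dimensional system \eqref{2D}}

Here $S$ is the solution operator on $\Sigma$ with drift $b=v$.

\begin{lemma}\label{lem:v}
We have
\begin{align}
\|\nabla v(t)\|_r&\lesssim\delta\big(t^{\frac1r-\frac1p}+FL^{2/r}\big),&&1\leq t\leq T_1,\label{v1}\\
|v(t,x)-v(t,y)|&\lesssim\delta(1+|x-y|)^{1-2/q},&&0\leq t\leq T_1.\label{v2}
\end{align}
\end{lemma}

\begin{proof}[Proof of Lemma \ref{lem:v}]
The vorticity $\omega=\partial_1v_2-\partial_2v_1$ has zero mean and solves
\begin{equation*}
\partial_t\omega+v\cdot\nabla\omega-\Delta\omega=\partial_1\Phi_2-\partial_2\Phi_1,\qquad \Phi=Mf_\mh-M(w\cdot\nabla w_\mh).
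\end{equation*}
By \eqref{FL} and \eqref{feed}, $\|\Phi(t)\|_p\lesssim\delta h(t)$. We apply Lemmas \ref{lem:Nash}(1) and \ref{lem:div}(1) with $m=p$. If $F\neq0$, then $p=2$ and $\nu=1/r$. Together with \eqref{CZ}, this gives \eqref{v1}.

In case (A), the same lemmas with both exponents equal to $p$ give $\|\nabla v(t)\|_p\lesssim\delta$. In case (B), we have $\|\nabla v(t)\|_r\lesssim\delta$ for $t\geq1$, and $\|\nabla v(t)\|_4\lesssim\delta$ for $t\leq1$ by \eqref{early}. In either case \eqref{v2} follows from \eqref{Mor}.
\end{proof}

The next lemma is the central step.

\begin{lemma}\label{lem:theta}
For $2\leq t\leq T_1$ we have $\|\nabla\theta(t)\|_{L_r+L_\infty}\lesssim\delta$.
\end{lemma}

\begin{proof}[Proof of Lemma \ref{lem:theta}]
Fix $t\in[2,T_1]$, and define $T$, $\sigma$ and $t_0$ by
\begin{equation*}
T=\min\{t/2,L^2\},\qquad \frac1\sigma=\max\big\{T^{\frac1r-\frac1p},\,FL^{2/r}\big\},\qquad t_0=t-\sigma.
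\end{equation*}
Then $1\leq\sigma\leq T$, so $t_0\geq t/2\geq T$. By \eqref{v1}, $\|\nabla v\|_r\lesssim\delta/\sigma$ on $[t_0,t]$. Thus \eqref{window} holds for small $\delta$.

\smallskip
{\bf Step 1: Decomposition at time $t_0$.} Since $M(w\cdot\nabla w_3)=\divg M(w_\mh w_3)$, we have
\begin{equation*}
\theta(t_0)=\theta^0+\theta^1+\theta^2,
\end{equation*}
where
\begin{equation*}
\theta^0=S(t_0,0)\theta_0,\qquad \theta^1=\int_0^{t_0}S(t_0,\tau)Mf_3\,\dd\tau,\qquad \theta^2=-\int_0^{t_0}S(t_0,\tau)\divg M(w_\mh w_3)\,\dd\tau.
\end{equation*}
Put $R=T^{q/2}\geq1$. By \eqref{v2} and \eqref{osc0}, Lemma \ref{lem:Lag} applies and gives
\begin{equation*}
|\theta^0(x)-\theta^0(y)|\lesssim\delta(R+|x-y|)^a.
\end{equation*}
Here we use the first bound of that lemma if $T=t/2$, and the second if $T=L^2$, in which case $R\geq L$. Let $\varphi$ be the convolution of $\theta^0$ with a standard mollifier of radius $R$. Then
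\begin{equation*}
\|\nabla\varphi\|_\infty\lesssim\delta R^{a-1}\leq\delta,\qquad \|\theta^0-\varphi\|_\infty\lesssim\delta R^a.
\end{equation*}
As $Mf_3$ has zero mean, Lemma \ref{lem:Nash}(1) gives
\begin{equation*}
\|\theta^1\|_\infty\lesssim\delta F_3\int_0^{t}\tau^{-1/2}e^{-\kappa_0\tau/L^2}\,\dd\tau\lesssim\delta F_3T^{1/2}.
\end{equation*}
For $\theta^2$ we use \eqref{feed} and Lemma \ref{lem:div}(1) with values in $L_\infty$. In case (A) we take $m=s$. In case (B) we take $\frac1m=\frac12-\frac1r$, so that $2<m\leq4$ and $\nu=1/r$. In view of \eqref{FL}, we get $\|\theta^2\|_\infty\lesssim\delta$ in both cases. Altogether,
\begin{equation}\label{split}
\theta(t_0)=\varphi+\psi,\qquad \|\nabla\varphi\|_\infty\lesssim\delta,\qquad \|\psi\|_\infty^2\lesssim\delta^2\big(T^{aq}+F_3^2T\big).
\end{equation}

\smallskip
{\bf Step 2: Comparison of the exponents.} We claim that
\begin{equation}\label{expo}
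\sigma^{-1}\big(T^{aq}+F_3^2T\big)\leq2.
\end{equation}
In case (A) the left-hand side equals $T^{ap+\frac1r-\frac1p}$, and \eqref{rA} applies. In case (B) we have $aq=1/r$ and $1\leq T\leq L^2$. Therefore
\begin{align*}
\sigma^{-1}T^{aq}&\leq\max\big\{T^{\frac2r-\frac12},\,L^{\lambda-\frac32+\frac4r}\big\},\\
\sigma^{-1}F_3^2T&\leq\max\big\{L^{2\mu-2+\frac2r},\,L^{\lambda+2\mu-\frac52+\frac2r}\big\}.
\end{align*}
All four exponents are nonpositive by $r\geq4$ and \eqref{rB}. This proves \eqref{expo}.

\smallskip
{\bf Step 3: Smoothing on $[t_0,t]$.} With $g=Mf_3-M(w\cdot\nabla w_3)$ we write
\begin{equation*}
\theta(t)=S(t,t_0)(\varphi+\psi)+\int_{t_0}^tS(t,\tau)g\,\dd\tau.
\end{equation*}
By \eqref{grad1}, \eqref{split} and \eqref{expo}, the gradient of the first term is bounded by $C\delta$ in $L_\infty$. Next, $\|g(\tau)\|_p\lesssim\delta h(\tau)\leq\delta h(\tau-t_0)$. We use \eqref{grad2} and then Lemma \ref{lem:div}(1), with $m=p$ and initial time $t_0$. They show that the gradient of the second term is bounded in $L_r$ by $C\delta(1+FL^{2/r})\lesssim\delta$.
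\end{proof}

\subsubsection{A priori estimates for the perturbation equation \eqref{pert}}

\begin{lemma}\label{lem:w}
For $0\leq t\leq T_1$ we have $\|\nabla w(t)\|_s\lesssim\delta h(t)$.
\end{lemma}

\begin{proof}[Proof of Lemma \ref{lem:w}]
Let $\xi=\curl w$ and $\Omega=\curl u$. We apply $N$ to the vorticity equation $\partial_t\Omega-\Delta\Omega=\curl(u\times\Omega+f)$. Using $\curl(\bar u\times\xi)=\xi\cdot\nabla\bar u-\bar u\cdot\nabla\xi$, we find
\begin{equation*}
\partial_t\xi+\bar u\cdot\nabla\xi-\Delta\xi=\xi\cdot\nabla\bar u+\curl\Psi+\curl Nf,\qquad \Psi=w\times\curl\bar u+N(w\times\xi).
\end{equation*}
Let now $S$ be the solution operator on $Q$ with drift $\bar u$. This drift is divergence free and independent of $x_3$, and $\xi$, $\xi\cdot\nabla\bar u$, $\Psi$, $Nf$ have zero vertical mean. By \eqref{boot} and \eqref{quad},
\begin{equation*}
\xi\cdot\nabla\bar u=G_1+G_2,\qquad \|G_1\|_{s/2}+\|G_2\|_s+\|\Psi\|_s\lesssim\delta h(t).
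\end{equation*}
Replacing $G_i$ by $NG_i$, we may assume $MG_i=0$.

Lemma \ref{lem:Nash}(2) bounds the contributions of $\xi(0)$, $G_1$ and $G_2$ to $\|\xi(t)\|_s$ by a constant times
\begin{equation*}
\delta e^{-4\kappa t}+\delta\int_0^t\big(1+(t-\tau)^{-\frac3{2s}}\big)e^{-4\kappa(t-\tau)}h(\tau)\,\dd\tau\lesssim\delta h(t).
\end{equation*}
Lemma \ref{lem:div}(2) with $m=s$ gives the same bound for the contribution of $\Psi$. The force is present only in case (B), where $s=4$. Since $\frac12-\frac14<\frac13$, Lemma \ref{lem:div}(2) with $m=2$ gives the same bound for it too. We conclude by \eqref{CZ}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:main}]
For small $\delta$, the inequalities \eqref{boot} are strict at $t=0$, and both sides are continuous in time. As long as they hold, \eqref{early} and Lemmas \ref{lem:v}, \ref{lem:theta} and \ref{lem:w} give \eqref{main}, with constants independent of $T_1$ and $L$. For small $\delta$ this is strictly better than \eqref{boot}. Hence \eqref{main} holds on all of $[0,T_*)$. By H\"older's inequality it implies
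\begin{equation}\label{H1bd}
\|\nabla u(t)\|_2\lesssim L\delta,
\end{equation}
and so $T_*=\infty$.
\end{proof}

\subsection{Global existence and uniqueness}\label{subsec:ex}

In the rescaled variables, condition \eqref{t1} reads
\begin{equation*}
\|\nabla Mu_0\|_2+\|\Lambda^{1/2}Nu_0\|_2+L^{\frac32-\lambda}\sup_t\|f\|_2+L^{\frac32-\mu}\sup_t\|Mf_3\|_2\leq c.
\end{equation*}

\smallskip
{\bf Step 1: Smooth data.} Lemma \ref{lem:entry} provides $t_0\leq1$ with $\|\nabla u(t_0)\|_2\lesssim c$. We apply Lemma \ref{lem:local} with $p=2$ from the time $t_0$. At $t_1=t_0+1\leq2$ we get
\begin{equation*}
\|\nabla u(t_1)\|_2+\|\nabla u(t_1)\|_4\lesssim c.
\end{equation*}
If $c$ is small, case (B) of Proposition \ref{prop:main} applies from the time $t_1$. So the solution is global, and the second bound in \eqref{main} becomes \eqref{t2} in the original variables. The two lemmas and \eqref{H1bd} also give
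\begin{equation}\label{unif}
\sup_{t\geq0}\|\nabla u(t)\|_2\lesssim\|\nabla u_0\|_2+L.
\end{equation}

\smallskip
{\bf Step 2: General data.} We extend $f$ by zero to negative times, and mollify $u_0$ in $x$ and $f$ in $(t,x)$. This commutes with $M$ and increases none of the norms in \eqref{t1}. By \eqref{unif}, the corresponding solutions are bounded in $L_\infty(\R^+;H^1)$. The equation then bounds them in $L_2(0,T;H^2)\cap H^1(0,T;L_2)$ for every $T$. By the Aubin-Lions lemma, a subsequence converges in $C([0,T];L_2)$, for every $T$, to a global strong solution with data $(u_0,f)$. The bounds \eqref{t2} and \eqref{unif} pass to the limit by lower semicontinuity. Uniqueness is part of the local theory. This proves Theorem \ref{thm:H1}. \qed

\section{Proof of Theorem \ref{thm:Lp}: global regularity for critical $L_p$ data}\label{sec:thm2}

We continue to use the rescaled variables, in which conditions (a)--(c) hold with $\eps=1$. They are preserved by mollification. As in Subsection \ref{subsec:ex}, it is therefore enough to bound $\sup_t\|\nabla u\|_2$ for smooth data, in terms of $L$, $p$ and $\|\nabla u_0\|_2$. We write $\delta=c_p$.

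\subsection{Conditions on the gradient}

Under condition (c) we have $s=p$, and \eqref{osc0} holds with $a=0$ and $2\delta$ in place of $\delta$. Thus case (A) of Proposition \ref{prop:main} applies directly.

Under condition (b), Lemma \ref{lem:local} gives $\|\nabla u\|_p\lesssim\delta$ on $[0,1]$ and $\|\nabla u(1)\|_4\lesssim\delta$. By \eqref{Mor}, $\theta(1)$ satisfies \eqref{osc0} with $a=1-\frac2p$ and $C\delta$ in place of $\delta$. The requirement $a<p^{-2}$ is equivalent to $p^2-2p-1<0$, that is, to $p<1+\sqrt2$. Hence case (A) applies from the time $1$.

\subsection{The condition on the heat flow}

We use Kato's argument \cite{Ka}. Let $\mathbb P$ be the Leray projector. The kernel of $\partial_ie^{t\Delta}\mathbb P$ on $Q$ is the periodization of the kernel on $\R^3$, which is bounded by $C(\sqrt t+|x|)^{-4}$. All periods are at least $1$, so
\begin{equation}\label{Oseen}
\|\partial_ie^{t\Delta}\mathbb Pg\|_{m_2}\lesssim t^{-\frac12-\frac32(\frac1{m_1}-\frac1{m_2})}\|g\|_{m_1},\qquad 0<t\leq2,\quad 1\leq m_1\leq m_2\leq\infty.
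\end{equation}
By Lemma \ref{lem:Nash}(2) with $b=0$, condition (a) for some $p<4$ implies condition (a) for $p=4$, up to a constant. So we may assume $p\geq4$.

Put $\beta=\frac12-\frac3{2p}\in(0,\frac12)$. As $\|e^{t\Delta}u_0\|_p$ is nonincreasing, Duhamel's formula and \eqref{Oseen} give, for $t\leq2$ and $t<T_*$,
\begin{equation*}
\|u(t)\|_p\lesssim\delta t^{-\beta}+\int_0^t(t-\tau)^{\beta-1}\|u(\tau)\|_p^2\,\dd\tau.
\end{equation*}
By continuity, $\|u(t)\|_p\lesssim\delta t^{-\beta}$ for small $\delta$. The local $H^1$ theory controls $\|\nabla u\|_2$ on a short initial interval. After that, this bound on $\|u\|_p$ and the Prodi-Serrin estimate control it up to the time $2$. In particular $T_*>2$.

We restart Duhamel's formula at the time $1$ and use $\|u\|_p\lesssim\delta$ on $[1,2]$. For $1<t\leq2$ we get
\begin{align*}
\|u(t)\|_\infty&\lesssim\delta(t-1)^{-\frac3{2p}}+\delta\int_1^t(t-\tau)^{\beta-1}\|u(\tau)\|_\infty\,\dd\tau,\\
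\|\nabla u(t)\|_p&\lesssim\delta(t-1)^{-\frac12}+\delta\int_1^t(t-\tau)^{\beta-1}\|\nabla u(\tau)\|_p\,\dd\tau.
\end{align*}
For small $\delta$ the integrals are absorbed in the corresponding weighted suprema. Hence $\|u(2)\|_\infty+\|\nabla u(2)\|_p\lesssim\delta$, and $u(2)$ satisfies condition (c). Theorem \ref{thm:Lp} is proved. \qed

\subsection{Eventual regularity}

\begin{proof}[Proof of Proposition \ref{prop:event}]
We return to $Q_\eps$, where $\|u\|_{L_2}\leq\|\nabla u\|_{L_2}$ for fields of zero mean. The energy inequality gives
\begin{equation*}
\int_0^t\|\nabla u\|_{L_2}^2\,\dd\tau\leq\|u(0)\|_{L_2}^2+c^2\eps^{-1}t.
\end{equation*}
So $\|\nabla u(t_0)\|_{L_2}\leq2c\,\eps^{-1/2}$ on a set of times $t_0$ of positive measure. We choose such a time from which the energy inequality holds. For small $c$, Theorem \ref{thm:H1} with $\lambda=\mu=\frac12$ gives a global strong solution starting from $u(t_0)$. By weak-strong uniqueness it coincides with $u$ for $t\geq t_0$.
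\end{proof}

\section{Appendix}

We prove the two short time estimates stated in Section \ref{sec:thm1}.

\begin{proof}[Proof of Lemma \ref{lem:entry}]
The estimates are of the type used in \cite{If,IR}. All frequencies of $w$ have modulus at least $2\pi$. Therefore the Sobolev inequalities give, uniformly in $L$,
\begin{equation*}
\|w\|_3\lesssim\|\Lambda^{1/2}w\|_2,\qquad \|w\|_6+\|\nabla w\|_3+\|\Lambda w\|_3\lesssim\|\Lambda^{3/2}w\|_2.
\end{equation*}
We test \eqref{pert} with $\Lambda w$. The operator $\bar u\cdot\nabla$ is skew-symmetric, so
\begin{equation*}
2\langle\bar u\cdot\nabla w,\Lambda w\rangle=\langle[\Lambda,\bar u\cdot\nabla]w,w\rangle.
\end{equation*}
Let $U^\sharp$ and $w^\sharp$ be the functions with Fourier coefficients $|k||\widehat{\bar u}(k)|$ and $|\widehat w(k)|$. Since $\big||k|-|l|\big|\leq|k-l|$, the right-hand side is bounded in modulus by
\begin{equation*}
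\int_QU^\sharp\,(\Lambda w^\sharp)\,w^\sharp\,\dd x\leq\|U^\sharp\|_2\|\Lambda w^\sharp\|_3\|w^\sharp\|_6\lesssim\|\nabla\bar u\|_2\|\Lambda^{3/2}w\|_2^2.
\end{equation*}
The remaining terms are bounded by
\begin{equation*}
\|w\|_6\|\nabla\bar u\|_2\|\Lambda w\|_3+\|w\|_3\|\nabla w\|_3\|\Lambda w\|_3+\|f\|_2\|\Lambda w\|_2.
\end{equation*}

Next we test the equation \eqref{2D} for $\bar u$ with $-\Delta\bar u$. After an integration by parts, the transport term is bounded by $C\|\nabla\bar u\|_3^3\lesssim\|\nabla\bar u\|_2^2\|\Delta\bar u\|_2$, by the two dimensional Gagliardo-Nirenberg inequality. Minkowski's inequality and the embedding $H^{1/2}(\Sigma)\subset L_4(\Sigma)$ give
\begin{equation*}
\|M(w\cdot\nabla w)\|_2\leq\|w\|_{L_4(\Sigma;L_2(0,1))}\|\nabla w\|_{L_4(\Sigma;L_2(0,1))}\lesssim\|\Lambda^{1/2}w\|_2\|\Lambda^{3/2}w\|_2.
\end{equation*}
Thus $Y=\|\nabla\bar u\|_2^2+\|\Lambda^{1/2}w\|_2^2$ satisfies
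\begin{equation*}
Y'+\|\Delta\bar u\|_2^2+\|\Lambda^{3/2}w\|_2^2\leq CY^2+C(Y^{1/2}+Y)\|\Lambda^{3/2}w\|_2^2+C\delta^2.
\end{equation*}
For small $\delta$, a continuity argument shows that on $[0,1]\cap[0,T_*)$,
\begin{equation}\label{Yest}
Y(t)+\int_0^t\big(\|\Delta\bar u\|_2^2+\|\Lambda^{3/2}w\|_2^2\big)\,\dd\tau\lesssim\delta^2.
\end{equation}
In particular $\int_0^t\|\nabla u\|_3^2\,\dd\tau\lesssim\delta^2$. Testing (NS) with $-\Delta u$ and using $\|\nabla u\|_3^2\leq\|\nabla u\|_2\|\nabla u\|_6$, we get
\begin{equation*}
\frac{\dd}{\dd t}\|\nabla u\|_2^2\lesssim\big(1+\|\nabla u\|_3^2\big)\|\nabla u\|_2^2+\delta^2.
\end{equation*}
Gr\"onwall's inequality gives the bound on $\|\nabla u\|_2$, and hence $T_*>1$. Finally, \eqref{Yest} implies $\int_0^1\|\nabla u\|_2^2\,\dd t\lesssim\delta^2$, which provides $t_0$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:local}]
Let $S$ be the solution operator on $Q$ with drift $u$. The vorticity $\Omega=\curl u$ satisfies
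\begin{equation*}
\Omega(t)=S(t,0)\Omega(0)+\int_0^tS(t,\tau)(\Omega\cdot\nabla u)\,\dd\tau+\int_0^tS(t,\tau)\curl f\,\dd\tau.
\end{equation*}
Put $\gamma=\frac32(\frac1p-\frac1s)\leq\frac38$ and $K(t)=\sup_{0<\tau\leq t}\tau^\gamma\|\Omega(\tau)\|_s$. By \eqref{CZ}, $\|\Omega\cdot\nabla u\|_{s/2}\lesssim K(t)^2\tau^{-2\gamma}$ for $\tau\leq t$. If $f\neq0$, then $2\leq p\leq s=4$, and Lemma \ref{lem:div}(2) with $m=2$ and $F=1$ bounds the last integral by $C\delta$ in $L_p$ and in $L_s$.

Let $m\in\{p,s\}$, $t\leq2$ and $t<T_*$. Since $m\geq s/2$, Lemma \ref{lem:Nash}(2) gives
\begin{align*}
t^{\frac32(\frac1p-\frac1m)}\|\Omega(t)\|_m
&\lesssim\delta+K(t)^2\,t^{\frac32(\frac1p-\frac1m)}\int_0^t(t-\tau)^{-\frac32(\frac2s-\frac1m)}\tau^{-2\gamma}\,\dd\tau\\
&\lesssim\delta+K(t)^2\,t^{1-\frac3{2p}}.
\end{align*}
The choice $m=s$ yields $K\lesssim\delta+K^2$. The function $K$ is continuous and $K(0^+)\lesssim\delta$, so $K\lesssim\delta$ for small $\delta$. The choice $m=p$ then yields $\|\Omega(t)\|_p\lesssim\delta$. By \eqref{CZ} these are the claimed bounds. They keep $\|\nabla u\|_2$ bounded, and therefore $T_*>2$.
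\end{proof}

\begin{thebibliography}{99}

\bibitem{CG} J.-Y. Chemin and I. Gallagher, On the global wellposedness of the 3-D Navier-Stokes equations with large initial data, \emph{Ann. Sci. \'Ecole Norm. Sup.} 39 (2006), 679--698.

\bibitem{CF} P. Constantin and C. Foias, \emph{Navier-Stokes Equations}, University of Chicago Press, 1988.

\bibitem{CI} P. Constantin and G. Iyer, A stochastic Lagrangian representation of the three-dimensional incompressible Navier-Stokes equations, \emph{Comm. Pure Appl. Math.} 61 (2008), 330--345.

\bibitem{G} I. Gallagher, The tridimensional Navier-Stokes equations with almost bidimensional data: stability, uniqueness, and life span, \emph{Internat. Math. Res. Notices} (1997), 919--935.

\bibitem{If} D. Iftimie, The 3D Navier-Stokes equations seen as a perturbation of the 2D Navier-Stokes equations, \emph{Bull. Soc. Math. France} 127 (1999), 473--517.

\bibitem{IR} D. Iftimie and G. Raugel, Some results on the Navier-Stokes equations in thin 3D domains, \emph{J. Differential Equations} 169 (2001), 281--331.

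\bibitem{IRS} D. Iftimie, G. Raugel and G. R. Sell, Navier-Stokes equations in thin 3D domains with Navier boundary conditions, \emph{Indiana Univ. Math. J.} 56 (2007), 1083--1156.

\bibitem{Ka} T. Kato, Strong $L^p$-solutions of the Navier-Stokes equation in $\R^m$, with applications to weak solutions, \emph{Math. Z.} 187 (1984), 471--480.

\bibitem{KRZ} I. Kukavica, W. Rusin and M. Ziane, A class of solutions of the Navier-Stokes equations with large data, \emph{J. Differential Equations} 255 (2013), 1492--1514.

\bibitem{KZ1} I. Kukavica and M. Ziane, Regularity of the Navier-Stokes equation in a thin periodic domain with large data, \emph{Discrete Contin. Dyn. Syst.} 16 (2006), 67--86.

\bibitem{KZ2} I. Kukavica and M. Ziane, On the regularity of the Navier-Stokes equation in a thin periodic domain, \emph{J. Differential Equations} 234 (2007), 485--506.

\bibitem{MTZ} I. Moise, R. Temam and M. Ziane, Asymptotic analysis of the Navier-Stokes equations in thin domains, \emph{Topol. Methods Nonlinear Anal.} 10 (1997), 249--282.

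\bibitem{MS} S. Montgomery-Smith, Global regularity of the Navier-Stokes equation on thin three-dimensional domains with periodic boundary conditions, \emph{Electron. J. Differential Equations} (1999), No. 11.

\bibitem{Mu} P. B. Mucha, Stability of 2D incompressible flows in $\R^3$, \emph{J. Differential Equations} 245 (2008), 2355--2367.

\bibitem{MXZ} P. B. Mucha, L. Xue and X. Zheng, Between homogeneous and inhomogeneous Navier-Stokes systems: the issue of stability, \emph{J. Differential Equations} 267 (2019), 307--363.

\bibitem{Na} J. Nash, Continuity of solutions of parabolic and elliptic equations, \emph{Amer. J. Math.} 80 (1958), 931--954.

\bibitem{RS} G. Raugel and G. R. Sell, Navier-Stokes equations on thin 3D domains. I. Global attractors and global regularity of solutions, \emph{J. Amer. Math. Soc.} 6 (1993), 503--568.

\bibitem{SW} E. M. Stein and G. Weiss, \emph{Introduction to Fourier Analysis on Euclidean Spaces}, Princeton University Press, 1971.

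\bibitem{TZ} R. Temam and M. Ziane, Navier-Stokes equations in three-dimensional thin domains with various boundary conditions, \emph{Adv. Differential Equations} 1 (1996), 499--546.

\end{thebibliography}

\end{document}
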